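\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\epsilon}
\newcommand{\ord}{\operatorname{ord}}

\title{Cyclic Bailey chains and modular Nahm sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a positive definite $N\times N$ matrix $A_w$ to each cyclic word $w$ of length $N$ in which the two letters $L$ and $R$ both occur. Such words describe the hyperbolic conjugacy classes of $PSL_2(\Z)$. The letters act on lattice path generating functions by two classical transforms:
\begin{enumerate}
\item $R$ multiplies by a Gaussian function of the endpoint;
\item $L$ convolves with the same Gaussian.
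\end{enumerate}
We compute the trace of $w$ in two bases. This gives $2^{\ell+1}$ identities of Rogers--Ramanujan type for $A_w$, where $\ell$ is the number of letters $L$, and shows that $A_w$ has modular Nahm sums. The family is closed under Zagier's duality, and its Nahm equations generate every real quadratic field.

For $w=LR^{k-2}$ and all $k\ge3$, the identities evaluate the Nahm sums that Gang, Kim and Lee proposed as characters of non-unitary Haagerup conformal field theories. They equal four of Flohr's characters at central charge $13-6k$, as Evans observed numerically.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}

A Bailey chain \cite{andrews-chain,bailey} starts from a simple identity and applies a transform repeatedly. Each step adds one summation variable on the constant-sign side, and changes a theta function on the other side.

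Recent work on three-dimensional gauge theories has produced constant-sign sums that appear to equal combinations of theta functions of \emph{two different} lattices. We show that such identities come from chains that are closed into a cycle. No starting identity is needed, because the sum is a trace. The two lattices arise because the trace is taken over the even, or over the odd, functions on $\Z$.

\subsection{Nahm sums}

Write $(q)_n=\prod_{i=1}^n(1-q^i)$ and $q^x=e^{2\pi i\tau x}$, and take $0\in\N$. Let $A$ be a positive definite symmetric rational $N\times N$ matrix, $B\in\Q^N$ and $C\in\Q$. The corresponding \emph{Nahm sum} is
$$
f_{A,B,C}=\sum_{m\in\N^N}\frac{q^{\frac12m^TAm+B^Tm+C}}{(q)_{m_1}\cdots(q)_{m_N}}.
$$
Nahm's problem asks for which triples it is a modular function \cite{zagier}. Its asymptotics are governed by the \emph{Nahm equations}
\begin{equation}\label{nahm}
1-Q_i=\prod_jQ_j^{A_{ij}}\qquad(1\le i\le N),
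\end{equation}
which have exactly one solution in $(0,1)^N$ \cite{vz}. Zagier \cite{zagier} suggested that modularity should be preserved by the duality%
\footnote{This fails in general \cite{wang-dual}, so it has to be established separately for each family.}
\begin{equation}\label{dual}
(A,B,C)\longmapsto\Bigl(A^{-1},\ A^{-1}B,\ \tfrac12B^TA^{-1}B-\tfrac N{24}-C\Bigr).
\end{equation}

\subsection{S-folds and Flohr's characters}

For each $k\ge3$, Gang and Kim \cite{gk} proposed non-unitary modular data of Haagerup--Izumi type, coming from an S-fold gauge theory with monodromy $LR^{k-2}$. Gang, Kim and Lee \cite{gkl} computed four half-indices of this theory. These are Nahm sums of rank $k-1$ with a parity condition on one variable. They conjectured that the four sums are modular, and that they are among the $2k+2$ characters of a rational conformal field theory.

Evans \cite[\S4.2]{evans} found that the sums agree with four characters given by Flohr \cite{flohr} at central charge $13-6k$. He checked this to order $q^{34}$ for the vacuum character with $3\le k\le11$, and to order $q^{40}$ for the other three with $4\le k\le7$.%
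\footnote{The two smallest cases involve known matrices. For $k=3$ the sums factorise into single sums of Rogers \cite{rogers}. For $k=4$ the matrix is one of Zagier's rank three examples, for which see \cite{wang-three}.}
Jeong and Sohn \cite{js} extended the proposal of \cite{gkl} to some families of longer monodromy words.%
\footnote{We define our sums directly from the word, and make no term-by-term comparison with \cite{js}. Representing a monodromy by a product of kernels, and its mapping torus by a trace, is a standard idea in this subject \cite{ty}. Nahm-type sums attached to loops of quiver mutations appear in \cite{kt}.}

\subsection{Purpose}

We prove three results.
\begin{enumerate}
\item For every word $w$ containing both letters, we evaluate $2^{\ell+1}$ Nahm sums with matrix $A_w$ in terms of theta functions (Theorem~\ref{main}). The case $\ell=1$ proves Evans's observation, and hence the modularity conjectured in \cite{gkl}, for all $k$ (Theorem~\ref{flohrthm}).
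\item We deduce that each $w$ gives two modular triples, and that these triples respect \eqref{dual}. In rank $N\ge3$ they involve at least $(2^{N-1}-1)/N$ inequivalent indecomposable matrices (Theorem~\ref{triples}).
\item We show that every other component of the associated vector-valued modular function is a finite combination of Nahm sums with the same matrix (Theorem~\ref{rest}).
\end{enumerate}

\subsection{Organisation}

In \S1, we introduce the path generating functions, define a transform, and compute its trace.

In \S2 and \S3, we construct the $R$-transform and the $L$-transform.

In \S4, we define $A_w$ and encode it in a local linear system. From this system we obtain both the duality and the solution of the Nahm equations.

In \S5, we prove the identities and draw their consequences. The third result above needs a modified $L$-transform, and is proved in Appendix~A.

\section{Paths}

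\subsection{Definitions}

We work in the field $\Q((q^{1/4}))$, and write $\ord$ for the least exponent of $q$ in a series. A family of series \emph{tends to zero} if, for each $M$, only finitely many of its members have order less than $M$. Such a family may be summed in any order.

Set $1/(q)_j=0$ unless $j\in\N$. For $n,r\in\Z$, define
$$
b^0_n(r)=\frac1{(q)_{(n-r)/2}\,(q)_{(n+r)/2}},\qquad
b^1_n(r)=b^0_n(r-1)-b^0_n(r+1).
$$
For $n\ge0$, $(q)_nb^0_n(r)$ is a Gaussian polynomial. It counts, by area, the paths from height $0$ to height $r$ with $n$ steps $\pm1$ \cite{andrews-book}.

Throughout, $\eps\in\{0,1\}$. The series $b^\eps_n(r)$ lies in $\Z[[q]]$. It vanishes unless $n\ge0$, $|r|\le n+\eps$ and $r\equiv n+\eps\pmod2$. For $n\ge0$,
\begin{equation}\label{tri}
b^\eps_n(-r)=(-1)^\eps b^\eps_n(r),\qquad b^\eps_n(n+\eps)=\frac1{(q)_n}.
\end{equation}

\subsection{Recurrences}

For a function $f$ on $\Z$, let
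$$
(Xf)(r)=f(r-1)+f(r+1),\qquad (Yf)(r)=(q^{r/2}+q^{-r/2})f(r).
$$

\begin{lemma}\label{rec}
For all $n\in\Z$,
\begin{align}
b^1_n(r)&=q^{(n+1)/2}(q^{-r/2}-q^{r/2})\,b^0_{n+1}(r),\label{odd}\\
Xb^\eps_n&=(1-q^{n+1})\,b^\eps_{n+1}+b^\eps_{n-1},\label{X}\\
Yb^\eps_n&=(q^{(n+\eps)/2}+q^{-(n+\eps)/2})\,b^\eps_n-q^{-(n-\eps)/2}\,b^\eps_{n-2}.\label{Y}
\end{align}
\end{lemma}

\begin{proof}
Put $u=q^{(n+1-r)/2}$ and $v=q^{(n+1+r)/2}$. The relation $1/(q)_{j-1}=(1-q^j)/(q)_j$ holds for all $j\in\frac12\Z$. It gives
\begin{gather*}
b^0_n(r-1)=(1-v)\,b^0_{n+1}(r),\qquad b^0_n(r+1)=(1-u)\,b^0_{n+1}(r),\\
b^0_{n-1}(r)=(1-u)(1-v)\,b^0_{n+1}(r).
\end{gather*}
The difference of the first two equations is \eqref{odd}.

Since $2-u-v=(1-uv)+(1-u)(1-v)$ and $uv=q^{n+1}$, we obtain \eqref{X} for $\eps=0$. The case $\eps=1$ follows because $X$ commutes with shifts of $r$.

The third equation, with $n$ replaced by $n-1$, is \eqref{Y} for $\eps=0$. The case $\eps=1$ then follows from \eqref{odd}.
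\end{proof}

\subsection{Transforms and their traces}

Fix $\eps$. A \emph{transform} is a pair of matrices $W=(W_{n,n'})_{n,n'\in\N}$ and $\widetilde W=(\widetilde W(s,r))_{s,r\in\Z}$ such that:
\begin{enumerate}
\item each row of each matrix tends to zero;
\item $\widetilde W(-s,-r)=\widetilde W(s,r)$;
\item for all $n\in\N$ and $r\in\Z$,
\begin{equation}\label{transform}
\sum_{n'\ge0}W_{n,n'}\,b^\eps_{n'}(r)=\sum_{s\in\Z}b^\eps_n(s)\,\widetilde W(s,r).
\end{equation}
\end{enumerate}
Thus $W$ acts on the length of a path, and $\widetilde W$ produces the same effect by acting on its endpoint. The transform is \emph{integral} if all entries have non-negative order.

\begin{lemma}\label{product}
Let $(W,\widetilde W)$ be a transform and $(W',\widetilde W')$ an integral transform. Then $(WW',\widetilde W\widetilde W')$ is a transform.
\end{lemma}

\begin{proof}
Modulo terms of order at least $M$, a row of either product is a finite combination of rows of its second factor. This gives the first condition, and the second is clear. For the third, apply \eqref{transform} to $W'$ and then to $W$. For fixed $n$ and $r$, the terms of each multiple sum tend to zero, so the summations may be interchanged.
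\end{proof}

The next lemma is the invariance of a trace under a triangular change of basis.%
\footnote{The convergence argument is the usual one for non-archimedean traces; compare \cite{serre}.}

\begin{lemma}\label{trace}
Let $(W,\widetilde W)$ be a transform for which the family $(W_{n,n'})_{n\le n'}$ tends to zero. Then
$$
\sum_{n\ge0}W_{n,n}=\frac12\sum_{r\in\Z}\Bigl(\widetilde W(r,r)+(-1)^\eps\,\widetilde W(-r,r)\Bigr).
$$
\end{lemma}

\begin{proof}
For $n,j\in\N$, let $\beta_{n,j}=b^\eps_n(j+\eps)$. This matrix is lower triangular over $\Z[[q]]$, and its diagonal entries are units by \eqref{tri}. Hence $\beta^{-1}$ is also lower triangular over $\Z[[q]]$.

For $j,j'\in\N$, put $s=j+\eps$ and $r=j'+\eps$, and define
$$
\widehat W_{j,j'}=
\begin{cases}
\widetilde W(s,r)+(-1)^\eps\,\widetilde W(-s,r)&\text{if }s>0,\\
\widetilde W(0,r)&\text{if }s=0.
\end{cases}
$$
Pairing $s$ with $-s$ in \eqref{transform} gives $W\beta=\beta\widehat W$. Therefore
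$$
\sum_{j\ge0}\widehat W_{j,j}=\sum_{n\le j\le n'}(\beta^{-1})_{j,n}\,W_{n,n'}\,\beta_{n',j}.
$$
By hypothesis, the terms of the triple sum tend to zero. Summing first over $j$ gives $\sum_nW_{n,n}$.

On the right side of the lemma, the terms $r$ and $-r$ are equal. The term $r=0$ contributes $\widetilde W(0,0)$ if $\eps=0$, and nothing if $\eps=1$. That side therefore equals $\sum_j\widehat W_{j,j}$.
\end{proof}

\section{The $R$-transform}

Our first transform multiplies by a Gaussian.%
\footnote{It is a well-known limiting case of Bailey's lemma \cite{andrews-chain,bailey}. We give the proof to fix the normalisation.}
Define
$$
R_{n,n'}=\frac{q^{n'^2/4+\eps(2n+1)/4}}{(q)_{(n-n')/2}},\qquad
\widetilde R(s,r)=\delta_{s,r}\,q^{r^2/4}.
$$

\begin{lemma}\label{Rlem}
$(R,\widetilde R)$ is an integral transform.
\end{lemma}

\begin{proof}
Only \eqref{transform} needs proof. For $M,r\in\N$, we have
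\begin{equation}\label{durfee}
\frac1{(q)_{M+r}}=\sum_{j=0}^Mq^{j(j+r)}\,\frac{(q)_M}{(q)_j(q)_{M-j}}\,\frac1{(q)_{j+r}}.
\end{equation}
Indeed, take a partition with no part exceeding $M+r$, and remove the largest rectangle with $j$ rows and $j+r$ columns. To its right lies a partition in a $j\times(M-j)$ box. Below it lies a partition with no part exceeding $j+r$.

For $\eps=0$, we may assume that $r\ge0$ and $n=r+2M$, since in the remaining cases with $r\ge0$ both sides vanish. With $n'=r+2j$, equation \eqref{transform} is then \eqref{durfee} multiplied by $q^{r^2/4}/(q)_M$.

For $\eps=1$, take the identity just proved for $b^0_{n+1}$ and multiply it by $q^{(n+1)/2}(q^{-r/2}-q^{r/2})$. This factor annihilates $b^0_0$. By \eqref{odd}, we obtain
$$
q^{r^2/4}\,b^1_n(r)=\sum_{n'\ge0}\frac{q^{(n'+1)^2/4+(n-n')/2}}{(q)_{(n-n')/2}}\,b^1_{n'}(r).
$$
The exponent equals $n'^2/4+(2n+1)/4$.
\end{proof}

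We also need to select a parity. For $\rho\in\{0,1\}$, let $\Pi_\rho$ be the diagonal projection onto the indices $n\equiv\rho+\eps\pmod2$. Let $\widetilde\Pi_\rho$ be the diagonal projection onto the indices $r\equiv\rho\pmod2$. Since $b^\eps_n(r)=0$ unless $r\equiv n+\eps$, this pair is an integral transform.

\section{The $L$-transform}

Our second transform convolves with the same Gaussian.%
\footnote{After summing over $r$ against $z^r$, it expands the product of a theta function and a continuous $q$-Hermite polynomial in $q$-Hermite polynomials. The case $n=0$ goes back to Rogers \cite{rogers}. Cherednik and Feigin \cite{cf} iterate this kernel along an open chain.}
Define
$$
L_{n,n'}=\frac{q^{(n-n')^2/4}}{(q)_n},\qquad
\widetilde L(s,r)=\frac{q^{(s-r)^2/4}}{(q)_\infty}.
$$

\begin{lemma}\label{Llem}
$(L,\widetilde L)$ is an integral transform.
\end{lemma}

\begin{proof}
Convolution commutes with shifts of $r$, so it suffices to treat $\eps=0$. We must show that $F_n=G_n$ for $n\ge0$, where
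$$
F_n(r)=\sum_{n'\ge0}q^{(n-n')^2/4}\,b^0_{n'}(r),\qquad
G_n(r)=\frac{(q)_n}{(q)_\infty}\sum_sb^0_n(s)\,q^{(s-r)^2/4}.
$$
The equality $F_0=G_0$ is the limit $M\to\infty$ of \eqref{durfee}. By \eqref{X},
$$
XG_n=G_{n+1}+(1-q^n)G_{n-1},
$$
where the last term is absent for $n=0$. Again by \eqref{X},
$$
XF_n=\sum_{n'\ge0}\Bigl((1-q^{n'})\,q^{(n-n'+1)^2/4}+q^{(n-n'-1)^2/4}\Bigr)b^0_{n'}.
$$
Now $n'+\frac14(n-n'+1)^2=n+\frac14(n-n'-1)^2$. Hence $XF_n=F_{n+1}+(1-q^n)F_{n-1}$, and induction on $n$ completes the proof.
\end{proof}

\section{Words, matrices and continued fractions}

\subsection{Basic definitions}

A \emph{word} is a sequence $w=w_1\cdots w_N$ of letters $L$ and $R$ in which both letters occur. Subscripts are read modulo $N$, and $\ell$ denotes the number of letters $L$.

We relate two vectors $n,m\in\mathbb R^N$ by
\begin{equation}\label{mn}
m_i=
\begin{cases}
n_{i-1}&\text{if }w_i=L,\\
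\frac12(n_{i-1}-n_i)&\text{if }w_i=R.
\end{cases}
\end{equation}
This change of variables is invertible. If $j$ is the first of the positions $i,i+1,\ldots$ that carries an $L$, then
\begin{equation}\label{nm}
n_{i-1}=2(m_i+\cdots+m_{j-1})+m_j.
\end{equation}
Thus $m\in\N^N$ if and only if $n\in\N^N$ and $n_{i-1}-n_i\in2\N$ whenever $w_i=R$.

Define the symmetric matrix $A_w$, the vector $B_w$ and the number $C^\eps_w$ by
\begin{gather}
\tfrac12m^TA_wm=\frac14\sum_{w_i=L}(n_{i-1}-n_i)^2+\frac14\sum_{w_i=R}n_i^2,\label{A}\\
B_w^Tm=\frac12\sum_{w_i=R}n_{i-1},\qquad
C^\eps_w=\frac{\eps(N-\ell)}4-\frac\ell{24}.\label{BC}
\end{gather}
If \eqref{A} vanishes, then $n_i=0$ at each $R$ and $n_i=n_{i-1}$ at each $L$, so $n=0$. Hence $A_w$ is positive definite. Rotating $w$ only permutes the variables. For example,
$$
A_{LRR}=\begin{pmatrix}1&0&1\\0&2&2\\1&2&4\end{pmatrix},\qquad
A_{RLL}=\begin{pmatrix}2&1&-1\\1&3/2&-1\\-1&-1&1\end{pmatrix}.
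$$

For $w=LR^{k-2}$, we have $N=k-1$. Put $\lambda_j=m_{j+1}+\cdots+m_N$, so that $\lambda_{k-1}=0$ and $n_j=m_1+2\lambda_j$ for $1\le j\le N$. Then
\begin{equation}\label{onenode}
\tfrac12m^TA_wm=\lambda_1^2+\sum_{j=2}^{k-1}\Bigl(\lambda_j+\frac{m_1}2\Bigr)^2,\qquad
B_w^Tm=\sum_{j=1}^{k-2}\Bigl(\lambda_j+\frac{m_1}2\Bigr).
\end{equation}

Call two matrices \emph{equivalent} if they differ by a permutation of the variables. Call a matrix \emph{indecomposable} if it is not equivalent to a direct sum of smaller ones.

\begin{lemma}\label{indec}
If $N\ge3$, then $A_w$ is indecomposable.
\end{lemma}

\begin{proof}
If $\ell=1$, no cancellation occurs in \eqref{onenode}. The first square couples $m_2,\ldots,m_N$, and the second couples $m_1$ to $m_N$.

If $\ell\ge2$, let $i<j$ be cyclically consecutive positions of $L$. The term of \eqref{A} at position $i$ is $\frac14(m_i-2m_{i+1}-\cdots-2m_{j-1}-m_j)^2$. It contains $m_im_h$ with a negative coefficient for each $i<h\le j$. By \eqref{nm}, no term of \eqref{A} contains one of these products with a positive coefficient. The resulting non-zero entries connect all the variables.
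\end{proof}

\subsection{A local system}

The matrix $A_w$ need not be sparse. However, its action is described by equations that involve only neighbouring positions.

\begin{lemma}\label{system}
Let $m,y\in\mathbb R^N$ and $t\in\mathbb R$. Then $y=A_wm+tB_w$ if and only if there exist $n,p\in\mathbb R^N$ such that
\begin{alignat}{4}
m_i&=n_{i-1},&\quad 2y_i&=p_{i-1}-p_i,&\quad n_i-n_{i-1}&=p_i&\quad&\text{if }w_i=L,\label{sysL}\\
2m_i&=n_{i-1}-n_i,&\quad y_i&=p_{i-1}+t,&\quad p_i-p_{i-1}&=n_i+t&\quad&\text{if }w_i=R.\label{sysR}
\end{alignat}
\end{lemma}

\begin{proof}
The first equation in each line is \eqref{mn}, and these equations determine $n$. The condition $y=A_wm+tB_w$ says that $\frac12m^TA_wm+tB_w^Tm-y^Tm$ is stationary. As a function of $n$, this expression is $\sum_i\Phi_i$, where
$$
\Phi_i=
\begin{cases}
\frac14(n_{i-1}-n_i)^2-y_in_{i-1}&\text{if }w_i=L,\\[1mm]
\frac14n_i^2+\frac t2n_{i-1}-\frac12y_i(n_{i-1}-n_i)&\text{if }w_i=R.
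\end{cases}
$$
The variable $n_i$ occurs only in $\Phi_i$ and $\Phi_{i+1}$. So the sum is stationary if and only if there are numbers $p_i$ such that, for all $i$,
$$
p_i=2\frac{\partial\Phi_i}{\partial n_i},\qquad p_{i-1}=-2\frac{\partial\Phi_i}{\partial n_{i-1}}.
$$
For $w_i=L$, these read $p_i=n_i-n_{i-1}$ and $p_{i-1}=n_i-n_{i-1}+2y_i$. For $w_i=R$, they read $p_i=n_i+y_i$ and $p_{i-1}=y_i-t$. They are equivalent to the remaining equations of the lemma.
\end{proof}

\subsection{Duality}

Let $w^*$ be obtained from $w$ by exchanging the letters $L$ and $R$.

\begin{corollary}\label{duality}
The map \eqref{dual} sends $(A_w,\eps B_w,C^\eps_w)$ to $(A_{w^*},\eps B_{w^*},C^\eps_{w^*})$.
\end{corollary}

\begin{proof}
Given a solution of \eqref{sysL}--\eqref{sysR}, put
$$
m^*=y,\qquad y^*=m,\qquad n^*_i=p_i+t,\qquad p^*_i=n_i+t,\qquad t^*=-t.
$$
The starred variables satisfy \eqref{sysR} where $w_i=L$, and \eqref{sysL} where $w_i=R$. Thus $y=A_wm+tB_w$ implies $m=A_{w^*}y-tB_{w^*}$. Therefore $A_{w^*}=A_w^{-1}$ and $B_{w^*}=A_w^{-1}B_w$.

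Next take $t=1$ and $y=0$, so that $m=-A_w^{-1}B_w$. The system is solved by setting every $p_i=-1$, with $n_i=-1$ at each $R$ and $n_i=n_{i-1}-1$ at each $L$. Every square in \eqref{A} then equals $1$, so $\frac12B_w^TA_w^{-1}B_w=N/4$. This agrees with $C^\eps_w+C^\eps_{w^*}=\eps N/4-N/24$.
\end{proof}

\subsection{The Nahm equations}

Consider the injective maps
$$
g_L(x)=\frac x{1+x},\qquad g_R(x)=\frac1{2-x}.
$$
They send $(0,1)$ onto $(0,\frac12)$ and $(\frac12,1)$ respectively. In the coordinate $\xi=x/(1-x)$, they become $\xi\mapsto\xi/(1+\xi)$ and $\xi\mapsto\xi+1$.

The composite $g_{w_N}\circ\cdots\circ g_{w_1}$ therefore acts on $\xi$ by a matrix in $SL_2(\Z)$ with positive entries. Such a matrix has trace at least $3$. It has a unique positive fixed point $\xi_0$, which is a quadratic irrational. If $w=L^{c_{2s}}R^{c_{2s-1}}\cdots L^{c_2}R^{c_1}$, then $\xi_0$ has the purely periodic continued fraction
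\begin{equation}\label{cfrac}
\xi_0=[\,\overline{c_1,c_2,\ldots,c_{2s}}\,].
\end{equation}
Let $x_0=\xi_0/(1+\xi_0)$ and $x_i=g_{w_i}(x_{i-1})$, so that $x_N=x_0$.%
\footnote{Closed forms for the Bethe data of the corresponding gauge theories are reported in \cite[\S1]{evans}. We need only the following solution, which we verify directly.}

\begin{lemma}\label{point}
For $A=A_w$, the solution of \eqref{nahm} in $(0,1)^N$ is
$$
Q_i=
\begin{cases}
x_{i-1}^2&\text{if }w_i=L,\\
1-(1-x_{i-1})^2&\text{if }w_i=R.
\end{cases}
$$
Its coordinates generate the field $\Q(\xi_0)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{system} with $t=0$ and
$$
m_i=\log Q_i,\quad y_i=\log(1-Q_i),\quad n_i=2\log x_i,\quad p_i=2\log(1-x_i).
$$
Writing $x=x_{i-1}$, equations \eqref{sysL} and \eqref{sysR} become
\begin{alignat*}{3}
Q_i&=x^2,&\qquad 1-Q_i&=\frac{1-x}{1-x_i},&\qquad \frac{x_i}x&=1-x_i,\\
Q_i&=\frac x{x_i},&\qquad 1-Q_i&=(1-x)^2,&\qquad \frac{1-x_i}{1-x}&=x_i.
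\end{alignat*}
The first line holds for $x_i=x/(1+x)$, and the second for $x_i=1/(2-x)$. Thus $y=A_wm$, which is \eqref{nahm}.

Each $x_i$ generates $\Q(\xi_0)$, so each $Q_i$ lies in this field. Conversely, choose $i$ with $w_iw_{i+1}=LR$. Then $Q_i=x^2$ and $1/(1-Q_{i+1})=(1+x)^2$, and the difference of these is $1+2x$.
\end{proof}

\subsection{Sectors}

From now on, we rotate $w$ so that
$$
w=LR^{k_1-2}\,LR^{k_2-2}\cdots LR^{k_\ell-2},
$$
where each $k_\mu\ge2$ and some $k_\mu\ge3$. Let $1=i_1<\cdots<i_\ell$ be the positions of $L$, and put $i_{\ell+1}=i_1$. For $\rho\in\{0,1\}^\ell$, define the \emph{sector}
$$
\mathcal S^\eps_\rho=\bigl\{m\in\N^N:\ m_{i_{\mu+1}}\equiv\rho_\mu+\eps\ (\mathrm{mod}\ 2)\ \text{ for }1\le\mu\le\ell\bigr\}.
$$
By \eqref{nm}, the condition is equivalent to $n_{i_\mu}\equiv\rho_\mu+\eps$. For each $\eps$, the $2^\ell$ sectors partition $\N^N$.

\section{Identities and character formulae}

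\subsection{The two lattices}

For $\sigma=\pm1$, define the symmetric integer $\ell\times\ell$ matrix $M_\sigma$ by
\begin{equation}\label{M}
r^TM_\sigma r=\sum_{\mu=1}^\ell\Bigl((r_{\mu-1}-r_\mu)^2+(k_\mu-2)r_\mu^2\Bigr),\qquad\text{where }r_0=\sigma r_\ell.
\end{equation}
It is positive definite because some $k_\mu\ge3$. Let $G_\sigma=(2M_\sigma)^{-1}\Z^\ell/\Z^\ell$ and $\eta=q^{1/24}(q)_\infty$. For $\gamma\in G_\sigma$, put
$$
\Lambda^\sigma_\gamma=\frac1{\eta^\ell}\sum_{x\in\gamma+\Z^\ell}q^{x^TM_\sigma x}.
$$
Note that $\rho/2$ belongs to both groups $G_\sigma$, for each $\rho\in\{0,1\}^\ell$.

We use the following classical facts about theta series of positive definite even lattices (see \cite[\S2]{shimura}). Each $\Lambda^\sigma_\gamma$ is a modular function for a congruence subgroup of $SL_2(\Z)$, and
\begin{align*}
\Lambda^\sigma_\gamma(\tau+1)&=e^{2\pi i(\gamma^TM_\sigma\gamma-\ell/24)}\,\Lambda^\sigma_\gamma(\tau),\\
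\Lambda^\sigma_\gamma(-1/\tau)&=|G_\sigma|^{-1/2}\sum_{\gamma'\in G_\sigma}e^{-4\pi i\,\gamma^TM_\sigma\gamma'}\,\Lambda^\sigma_{\gamma'}(\tau).
\end{align*}

\subsection{The trace of a word}

We can now evaluate the Nahm sum over each sector.

\begin{theorem}\label{main}
For every word $w$, every $\eps\in\{0,1\}$ and every $\rho\in\{0,1\}^\ell$,
$$
\sum_{m\in\mathcal S^\eps_\rho}\frac{q^{\frac12m^TA_wm+\eps B_w^Tm+C^\eps_w}}{(q)_{m_1}\cdots(q)_{m_N}}
=\frac12\Bigl(\Lambda^+_{\rho/2}+(-1)^\eps\Lambda^-_{\rho/2}\Bigr).
$$
\end{theorem}

\begin{proof}
Let
\begin{equation}\label{W}
W=\bigl(L\,\Pi_{\rho_1}R^{k_1-2}\bigr)\cdots\bigl(L\,\Pi_{\rho_\ell}R^{k_\ell-2}\bigr),
\end{equation}
and let $\widetilde W$ be the corresponding product of $\widetilde L$, $\widetilde\Pi$ and $\widetilde R$. By Lemmas \ref{product}, \ref{Rlem} and \ref{Llem}, this pair is an integral transform.

We first check the hypothesis of Lemma~\ref{trace}. Write $W=LW'$. Suppose that the last $R$ of $w$ is followed by $d$ letters $L$, so that $d\le\ell-1$. Expand $W'_{j,n'}$ as a sum over intermediate indices, with $n_N=n'$. Each term has order at least
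$$
\frac14\Bigl(n_{N-d}^2+\sum_{i=N-d+1}^N(n_i-n_{i-1})^2\Bigr).
$$
The $d+1$ numbers squared here add up to $n'$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{decay}
\ord W'_{j,n'}\ge\frac{n'^2}{4\ell}.
\end{equation}
The same bound holds for $W_{n,n'}$, so Lemma~\ref{trace} applies.

On the left side of that lemma, we sum over $n_0,\ldots,n_N$ with $n_N=n_0$. The letter $w_i$ contributes its matrix entry in row $n_{i-1}$ and column $n_i$. By \eqref{mn}, the denominator of this entry is $(q)_{m_i}$. The non-zero terms are indexed by $m\in\mathcal S^\eps_\rho$. By \eqref{A} and \eqref{BC},
$$
\sum_nW_{n,n}=q^{\eps(N-\ell)/4}\sum_{m\in\mathcal S^\eps_\rho}\frac{q^{\frac12m^TA_wm+\eps B_w^Tm}}{(q)_{m_1}\cdots(q)_{m_N}}.
$$

On the right side, $\widetilde R$ and $\widetilde\Pi$ are diagonal. So there is one summation index $r_\mu\equiv\rho_\mu$ for each bracket of \eqref{W}. By \eqref{M},
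$$
\sum_{s\in\Z}\widetilde W(\sigma s,s)=\frac1{(q)_\infty^\ell}\sum_{r\in\rho+2\Z^\ell}q^{\frac14r^TM_\sigma r}=q^{\ell/24}\Lambda^\sigma_{\rho/2}.
$$
Equating the two sides and multiplying by $q^{-\ell/24}$ proves the identity of formal series. Both sides converge for $\operatorname{Im}\tau>0$, because the quadratic forms are positive definite.
\end{proof}

For example, take $w=LLR$, $\eps=0$ and $\rho=(0,0)$. After a change of variables in the first theta series, the theorem gives
\begin{align*}
\sum_{a,b,c\ge0}\frac{q^{a^2+(a-b)^2+(a-b+c)^2}}{(q)_{2a}(q)_{2b}(q)_c}
&=\frac1{2(q)_\infty^2}\sum_{x,y\in\Z}\bigl(q^{2x^2+y^2}+q^{2x^2+3y^2}\bigr)\\
&=1+3q+9q^2+\cdots.
\end{align*}

\subsection{Modular triples}

Adding the sectors removes the parity conditions.

\begin{theorem}\label{triples}
For every word $w$ and $\eps\in\{0,1\}$,
$$
f_{A_w,\eps B_w,C^\eps_w}=\frac1{2\eta^\ell}\sum_{r\in\Z^\ell}\Bigl(q^{\frac14r^TM_+r}+(-1)^\eps q^{\frac14r^TM_-r}\Bigr).
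$$
This is a modular function for a congruence subgroup. Moreover:
\begin{enumerate}
\item this family of modular triples is closed under the duality \eqref{dual};
\item every real quadratic field is generated by the solution in $(0,1)^N$ of the Nahm equations of some $A_w$;
\item in each rank $N\ge3$, there are at least $(2^{N-1}-1)/N$ pairwise inequivalent matrices $A_w$, all of them indecomposable.
\end{enumerate}
\end{theorem}

\begin{proof}
The identity and the modularity follow on summing Theorem~\ref{main} over $\rho$. Statement (1) is Corollary~\ref{duality}.

By Lagrange's theorem, every real quadratic field contains a number with a purely periodic continued fraction. Doubling the period if necessary, this number has the form \eqref{cfrac}. Lemma~\ref{point} then gives (2).

For (3), indecomposability is Lemma~\ref{indec}. The equivalence class of $A_w$ determines the set $\{Q_1,\ldots,Q_N\}$. By Lemma~\ref{point}, if $Q$ is the least element of this set, then one of $\sqrt Q$ and $1-\sqrt{1-Q}$ equals some $x_j$. Now $x_j$ determines $w_j$, because $w_j=L$ exactly when $x_j<\frac12$. It then determines $x_{j-1}$, and so on. Hence at most $2N$ words of length $N$ give the same equivalence class. There are $2^N-2$ words of length $N$, which proves the bound.
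\end{proof}

\subsection{Flohr's characters}

Finally, let $w=LR^{k-2}$. Then $\ell=1$ and $M_\pm=(k\mp2)$. The right sides of Theorem~\ref{main} are
$$
\chi^\eps_\rho=\frac1{2\eta}\sum_{r\equiv\rho\ (\mathrm{mod}\ 2)}\Bigl(q^{(k-2)r^2/4}+(-1)^\eps q^{(k+2)r^2/4}\Bigr).
$$
These are Flohr's four special characters \cite{flohr}. In the notation of \cite[\S4.1]{evans},
$$
\chi^1_1=\chi_0,\qquad\chi^1_0=\chi_1,\qquad\chi^0_0=\chi_2,\qquad\chi^0_1=\chi_3,
$$
and $\chi_0$ is the vacuum character.

\begin{theorem}\label{flohrthm}
For every $k\ge3$ and $\eps,\rho\in\{0,1\}$,
$$
\chi^\eps_\rho=q^{\frac{\eps(k-2)}4-\frac1{24}}\sum_{m,\lambda}
\frac{q^{\lambda_1^2+\sum_{j=2}^{k-1}(\lambda_j+m/2)^2+\eps\sum_{j=1}^{k-2}(\lambda_j+m/2)}}
{(q)_m\,\prod_{j=1}^{k-2}(q)_{\lambda_j-\lambda_{j+1}}}.
$$
The sum is over $m\in\N$ with $m\equiv\rho+\eps\pmod2$, and over integers $\lambda_1\ge\cdots\ge\lambda_{k-2}\ge\lambda_{k-1}=0$.
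\end{theorem}

\begin{proof}
Substitute \eqref{onenode} into Theorem~\ref{main}, and write $m$ for $m_1$.
\end{proof}

These are the sums of \cite{gkl}, written here in partition variables. The variable $m$ of fixed parity belongs to their field of charge two. For $k=4$, the vacuum sum begins $q^{11/24}(1+q^2+q^3+3q^4+3q^5+6q^6+\cdots)$, in agreement with the expansion given there.

\appendix

\section{The remaining characters}

Theorem~\ref{main} accounts for the functions $\Lambda^\sigma_\gamma$ with $2\gamma=0$. Here we treat all $\gamma$. For $w=LR^{k-2}$, this covers the other $2k-2$ characters of Flohr. The resulting expressions need not have constant sign.

\subsection{A modified $L$-transform}

For $u,v\in\Z$, let
$$
\widetilde L'(s,r)=\frac{q^{vr/2+(s-r-u)^2/4}+q^{-vr/2+(s-r+u)^2/4}}{(q)_\infty}.
$$

\begin{lemma}\label{modified}
There is a Laurent polynomial $P$ in two variables over $\Q(q^{1/4})$, depending on $u$, $v$ and $\eps$, such that $L'_{n,n'}=P(q^{n/2},q^{n'/2})\,L_{n,n'}$ and $\widetilde L'$ form a transform.
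\end{lemma}

\begin{proof}
Let $(Z_{u,v}f)(r)=q^{vr/2}f(r+u)+q^{-vr/2}f(r-u)$. Then $Z_{u,0}$ is a polynomial in $X$, and $Z_{0,v}$ is a polynomial in $Y$. Direct calculation gives
$$
Z_{0,v}Z_{u,0}=Z_{u,v}+Z_{u,-v},\qquad
Z_{u,0}Z_{0,v}=q^{uv/2}Z_{u,v}+q^{-uv/2}Z_{u,-v}.
$$
For $uv\ne0$, these can be solved for $Z_{u,v}$. Hence every $Z_{u,v}$ is a non-commutative polynomial in $X$ and $Y$ over $\Q(q^{1/4})$.

Apply $Z_{u,v}$, in the variable $r$, to equation \eqref{transform} for $(L,\widetilde L)$. On the right, $\widetilde L$ becomes $\widetilde L'$. The left side has the form $\sum_{j\ge0}g(j)\,b^\eps_j$. By \eqref{X} and \eqref{Y}, the operators $X$ and $Y$ replace $g(j)$ by
\begin{gather*}
(1-q^j)\,g(j-1)+g(j+1)\qquad\text{and}\\
(q^{(j+\eps)/2}+q^{-(j+\eps)/2})\,g(j)-q^{-(j+2-\eps)/2}\,g(j+2),
\end{gather*}
respectively. There is no boundary correction at $j=0$, because $1-q^0=0$.

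Both operations preserve the class of functions
$$
g(j)=P(q^{n/2},q^{j/2})\,\frac{q^{(n-j)^2/4}}{(q)_n},
$$
and every function of this class tends to zero as $j\to\infty$. This proves \eqref{transform} for $(L',\widetilde L')$. The other two conditions are clear.
\end{proof}

\subsection{The modified trace}

We now insert this transform at one place in the cycle.

\begin{theorem}\label{rest}
Let $\sigma=\pm1$ and $\gamma\in G_\sigma$. Up to a rational power of $q$, the function $\Lambda^\sigma_\gamma$ is a finite $\Q(q^{1/4})$-linear combination of sums
$$
\sum_{m\in\mathcal S^\eps_\rho}\frac{q^{\frac12m^TA_wm+B^Tm}}{(q)_{m_1}\cdots(q)_{m_N}},\qquad B\in\tfrac12\Z^N.
$$
\end{theorem}

\begin{proof}
Replace the first factor $L$ of \eqref{W} by $L'$. By Lemmas \ref{product} and \ref{modified}, this gives a transform with first matrix $L'W'$.

There is a constant $c$ such that $\ord L'_{n,j}\ge\frac14(n-j)^2-c(n+j+1)$. Minimising over $j$ gives $\ord L'_{n,j}\ge-c'(n+1)$ for another constant $c'$. By \eqref{decay},
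$$
\ord(L'W')_{n,n'}\ge\frac{n'^2}{4\ell}-c'(n+1).
$$
So Lemma~\ref{trace} applies. Let $T^\eps=\sum_n(L'W')_{n,n}$. Expanding $P$ into monomials and using \eqref{nm} shows that $T^\eps$ is a combination of the stated kind.

The two terms of $\widetilde L'$ contribute equally to the other side of Lemma~\ref{trace}, by the symmetry $r\mapsto-r$. Thus $T^\eps=S_++(-1)^\eps S_-$, where
$$
S_\sigma=\frac{q^{u^2/4}}{(q)_\infty^\ell}\sum_{x\in\rho/2+\Z^\ell}q^{x^TM_\sigma x+h^Tx},\qquad h=(u+v)e_1-\sigma ue_\ell,
$$
and $e_1,\ldots,e_\ell$ is the standard basis of $\Z^\ell$. Completing the square shows that $S_\sigma=\frac12(T^0+\sigma T^1)$ is a power of $q$ times $\Lambda^\sigma_\gamma$, where
$$
\gamma=(2M_\sigma)^{-1}(M_\sigma\rho+h).
$$

It remains to show that every $\gamma\in G_\sigma$ arises. As $u$ and $v$ vary, $h$ runs through $\Z e_1+\Z e_\ell$. Since $\gamma$ depends on $\rho$ only modulo $2$, it suffices to prove that
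$$
\Z^\ell=M_\sigma\Z^\ell+\Z e_1+\Z e_\ell.
$$
This is clear for $\ell\le2$. For $\ell\ge3$, put $e_0=\sigma e_\ell$. Then $M_\sigma e_\mu=k_\mu e_\mu-e_{\mu-1}-e_{\mu+1}$ for $1\le\mu<\ell$. The right side therefore contains $e_2,e_3,\ldots$ in turn.
\end{proof}

\end{document}
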